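\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Dini derivatives by a telescoping sum]{Dini derivatives for exchangeable increment processes by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G09, 60G17, 60G51}

\begin{document}

\begin{abstract}
At any fixed time, an exchangeable increment (EI) process of infinite variation almost surely has upper Dini derivatives $+\infty$ and lower Dini derivatives $-\infty$, on both sides. This theorem is due to Angtuncio and Uribe Bravo, and to Rogozin for L\'evy processes. We give a short proof which starts from the definition of an EI process and uses a telescoping sum and Fatou's lemma. It needs no change of measure, martingale, zero-one law or fluctuation theory, and it does not split into cases according to the Brownian component or the signs of the jumps.
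\end{abstract}

\maketitle

\section{Statement of the results}

A L\'evy process of infinite variation immediately crosses every line through the origin. The same is true when the independence of the increments is weakened to exchangeability, which allows for examples such as L\'evy bridges.

\begin{definition}
A real c\`adl\`ag process $X=(X_s,s\in[0,1])$ with $X_0=0$ is an \emph{exchangeable increment} (EI) process if, for each $n\geq1$, the law of $(X_{k/n}-X_{(k-1)/n},\,1\leq k\leq n)$ is invariant under permutations of the coordinates.
\end{definition}

Kallenberg \cite{Kal73,Kal05} showed that every EI process is a mixture of \emph{extremal} ones, which have the form
\begin{equation}\label{eq:extremal}
X_s=\alpha s+\sigma b_s+\sum_{i\geq1}\beta_i\,[\one_{U_i\leq s}-s].
\end{equation}
Here $\alpha$, $\sigma\geq0$ and the $\beta_i$ are constants with $\sum_i\beta_i^2<\infty$. The Brownian bridge $b$ and the uniform variables $U_i$ on $(0,1)$ are independent, and the series converges uniformly almost surely.

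Write $V[u,v]$ for the total variation of $X$ on $[u,v]$. An extremal process has $V[0,1]=\infty$ almost surely exactly under the following condition.
\begin{description}
\item[Infinite variation] $\sigma>0$ or $\sum_i|\beta_i|=\infty$.
\end{description}
Indeed, the jumps give $V[0,1]\geq\sum_i|\beta_i|$, and when this sum is finite, $X-\sigma b$ has finite variation while $b$ does not. This observation is the only use of \eqref{eq:extremal} in the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be an EI process and fix $t\in[0,1]$. Almost surely on the event $\{V[0,1]=\infty\}$,
\begin{equation}\label{eq:main}
\limsup_{h\to0}\frac{X_{t+h}-X_t}{h}=\infty
\quad\text{and}\quad
\liminf_{h\to0}\frac{X_{t+h}-X_t}{h}=-\infty,
\end{equation}
as $h\downarrow0$ (if $t<1$) and also as $h\uparrow0$ (if $t>0$). In particular, this holds almost surely for every extremal EI process of infinite variation.
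\end{theorem}

This is the main theorem of Angtuncio and Uribe Bravo \cite[Theorem 1]{AUB}, who state it for extremal processes and reach the others by conditioning. Our contribution is the proof.

The L\'evy case is due to Rogozin \cite{Rog68}. Proofs through fluctuation theory appear in \cite[Theorem 47.1]{Sat99} and \cite{Vig02a}, and \cite{GCM22} gives an elementary route to the fluctuation identities involved. For EI processes, partial results were obtained by Bertoin when all jumps are positive (see \cite{Ber01}), and by Chaumont and Uribe Bravo \cite{CUB15} when $\sigma>0$ or under an extra hypothesis on $\beta$. The only earlier proof of the full statement that we know of is that of \cite{AUB}. It establishes a zero-one law, constructs an Esscher transform for EI processes, and proves a Paley--Zygmund type bound. Together with a backward martingale argument, these settle the case of jumps of one sign. The two signs are then combined along a random sequence of times.

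The proof below replaces all of these steps by one inequality about finite sequences of real numbers, Lemma \ref{lem:telescope}. The inequality looks at the times after which a walk stays above its current level. Such times are classical in the duality theory of random walks \cite[Ch.~XII]{Fel71} and in ballot theorems \cite{Tak67}. The closest earlier idea that we know of is Vigon's \emph{\'equation amicale invers\'ee} for L\'evy processes \cite{Vig02a,Vig02b}. It expresses the L\'evy measure of the ascending ladder height process through that of $X$ and the descending renewal measure, so that an atom of the latter at zero forces the positive jumps of $X$ to be summable. Lemma \ref{lem:telescope} can be read as a finite, pathwise relative of this fact. Because it bounds increments over a grid rather than jumps, it controls the whole variation, including that due to negative jumps and to the Brownian component.

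We also recover two applications from \cite{AUB}. For L\'evy processes, the second is due to Millar \cite{Mil77}.

\begin{corollary}\label{cor:applications}
Let $X$ be an extremal EI process of infinite variation. Almost surely, $X$ enters both $(0,\infty)$ and $(-\infty,0)$ immediately, and $X$ is continuous at every time $\rho$ such that $X_\rho\wedge X_{\rho-}=\inf_{s\leq1}X_s$.
\end{corollary}

The proof of Theorem \ref{thm:main} runs as follows. Let $G_m$ be the event that $X$ stays in $[0,1]$ until time $1/m$.
\begin{enumerate}[label=Step \arabic*:,leftmargin=*]
\item Among $n$ consecutive steps of any walk, keep the upward ones after which the walk stays, for $n$ more steps, between its new level and one unit above it. Truncated at $1$, they add up to at most $2$.
\item Exchangeability moves each of these steps from before the confined stretch to after it. Hence $V[1/m,1]<\infty$ almost surely on $G_m$. Letting $m\to\infty$, a path which is non-negative near $0$ has finite variation.
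\item Apply this to $s\mapsto cs\pm X_s$, then shift and reverse time.
\end{enumerate}

Section \ref{sec:levy} contains two deterministic lemmas and illustrates them on L\'evy processes. Section \ref{sec:EI} proves Theorem \ref{thm:main} from these two lemmas. Section \ref{sec:applications} proves Corollary \ref{cor:applications}.

\section{The L\'evy process case}\label{sec:levy}

Let $\varphi(x)=x^+\wedge1$, where $x^+=\max(x,0)$, and let
\[
C_n=\{(x_1,\ldots,x_n)\in\R^n:\ 0\leq x_1+\cdots+x_i\leq1\text{ for all }i\leq n\}.
\]

\begin{lemma}\label{lem:telescope}
For all real numbers $x_1,\ldots,x_{2n}$,
\[
\sum_{j=1}^n\varphi(x_j)\,\one_{C_n}(x_{j+1},\ldots,x_{j+n})\leq2.
\]
\end{lemma}

\begin{proof}
Put $s_j=x_1+\cdots+x_j$. Let $j_1<\cdots<j_r\leq n$ be the indices at which the indicator equals $1$; we may assume $r\geq1$. For each $l$,
\[
s_{j_l}\leq s_i\leq s_{j_l}+1\qquad\text{whenever }j_l\leq i\leq n.
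\]
For $l\geq2$, both $s_{j_l-1}$ and $s_{j_l}$ are therefore at least $s_{j_{l-1}}$, so that $x_{j_l}^+\leq s_{j_l}-s_{j_{l-1}}$. Bounding the first term by $1$ and telescoping the others,
\[
\sum_{l=1}^r\varphi(x_{j_l})\leq1+s_{j_r}-s_{j_1}\leq2.\qedhere
\]
\end{proof}

The second lemma is routine: it says that $\varphi$ detects infinite variation.

\begin{lemma}\label{lem:variation}
Let $f$ be a c\`adl\`ag function on $[u,v]$ with total variation $W\in[0,\infty]$. Let $x_{n,1},\ldots,x_{n,n}$ be its increments over the partition of $[u,v]$ into $n$ equal intervals. Then $\sum_k|x_{n,k}|\to W$ as $n\to\infty$. If $W=\infty$, then also $\sum_k\varphi(x_{n,k})\to\infty$.
\end{lemma}

\begin{proof}
Clearly $\sum_k|x_{n,k}|\leq W$. Given any partition $(u_i)$ of $[u,v]$, round its points up to the $n$th grid. The triangle inequality and right-continuity give $\liminf_n\sum_k|x_{n,k}|\geq\sum_i|f(u_i)-f(u_{i-1})|$, which proves the first claim. For the second, let $R=1+\sup f-\inf f<\infty$. Then $x_{n,k}^+\leq R\,\varphi(x_{n,k})$, so
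\[
\sum_k|x_{n,k}|=2\sum_kx_{n,k}^+-[f(v)-f(u)]\leq2R\sum_k\varphi(x_{n,k})+R.\qedhere
\]
\end{proof}

Rogozin's theorem now takes a few lines. We include them to show the mechanism; they are not used later.

\begin{proof}[Proof of Theorem \ref{thm:main} for L\'evy processes, at $t=0$]
Let $(X_s,s\geq0)$ be a L\'evy process of infinite variation, so that $V[0,\delta]=\infty$ almost surely for each $\delta>0$. Let $G$ be the event that $X$ stays in $[0,1]$ until time $\delta$, and put $\xi_k=X_{k\delta/n}-X_{(k-1)\delta/n}$. The vector $(\xi_{j+1},\ldots,\xi_{j+n})$ is independent of $\xi_j$ and lies in $C_n$ with probability at least $\p(G)$. Taking expectations in Lemma \ref{lem:telescope},
\[
\p(G)\;\E\Big(\sum_{j=1}^n\varphi(\xi_j)\Big)\leq2.
\]
The expectation tends to infinity with $n$, by Lemma \ref{lem:variation} and Fatou's lemma. Hence $\p(G)=0$. Letting $\delta\downarrow0$, we see that $X$ almost surely takes negative values at arbitrarily small times. The same applies to $s\mapsto cs\pm X_s$ for every integer $c$, which gives \eqref{eq:main} at $t=0$.
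\end{proof}

\section{Dini derivatives of EI processes}\label{sec:EI}

Independence served only to separate $\xi_j$ from the $n$ steps that follow it. A permutation does this equally well.

\begin{proposition}\label{prop:main}
Let $X$ be an EI process, and let $G$ be the event that $X\geq0$ on $[0,\varepsilon]$ for some $\varepsilon>0$. Then $V[0,1]<\infty$ almost surely on $G$.
\end{proposition}

\begin{proof}
For $m\geq2$, let $G_m=\{0\leq X_s\leq1\text{ for all }s\leq1/m\}$. Since $X$ is right-continuous and $X_0=0$, these events increase to $G$.

Fix $m$. For $n\geq1$, let $\xi_1,\ldots,\xi_{mn}$ be the increments of $X$ over the partition of $[0,1]$ into $mn$ equal intervals. On $G_m$ we have $(\xi_1,\ldots,\xi_n)\in C_n$. Whenever $1\leq j\leq n<k\leq mn$, exchangeability gives
\[
(\xi_k,\xi_1,\ldots,\xi_n)\stackrel{d}{=}(\xi_j,\xi_{j+1},\ldots,\xi_{j+n}).
\]
Averaging over $j$ and using Lemma \ref{lem:telescope},
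\[
\E\big(\varphi(\xi_k)\one_{G_m}\big)
\leq\frac1n\sum_{j=1}^n\E\big(\varphi(\xi_j)\one_{C_n}(\xi_{j+1},\ldots,\xi_{j+n})\big)
\leq\frac2n.
\]
Summing over $k$, we obtain
\[
\E\Big(\one_{G_m}\sum_{k=n+1}^{mn}\varphi(\xi_k)\Big)\leq2(m-1).
\]
By Lemma \ref{lem:variation}, the sum tends to infinity with $n$ on $\{V[1/m,1]=\infty\}$. Fatou's lemma therefore shows that
\begin{equation}\label{eq:finite}
V[1/m,1]<\infty\quad\text{almost surely on }G_m.
\end{equation}

It remains to deal with $[0,1/m]$. The variables $V_i=V[(i-1)/m,i/m]$, $1\leq i\leq m$, are exchangeable: by Lemma \ref{lem:variation}, they are the limits of the sums of $|\xi_k|$ over $m$ blocks of $n$ consecutive indices. The $m$ events
\[
B_i=\{V_i=\infty\text{ and }V_l<\infty\text{ for all }l\neq i\}
\]
are thus equally likely, and they are disjoint. Since total variation is additive over adjacent intervals, \eqref{eq:finite} gives
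\[
\p\big(G_m\cap\{V[0,1]=\infty\}\big)\leq\p(B_1)\leq1/m.
\]
Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $t=0$. For each integer $c$, the two processes $s\mapsto cs\pm X_s$ are EI, and they have infinite variation exactly when $X$ does. If $\liminf_{h\downarrow0}X_h/h>-\infty$ or $\limsup_{h\downarrow0}X_h/h<\infty$, then one of these countably many processes is non-negative near $0$. By Proposition \ref{prop:main}, the probability that this happens and $V[0,1]=\infty$ is zero.

The remaining cases follow from the standard invariance of EI processes under cyclic shifts and time reversal, which we check for completeness. Extend $X$ to a c\`adl\`ag process on $\R$ by $X_{s+1}=X_s+X_1$. Put
\[
Y^\pm_s=\pm(X_{t\pm s}-X_t),\qquad s\in Q=\mathbb{Q}\cap[0,1].
\]
If $t$ is rational and $nt$ is an integer, the increments of $Y^\pm$ over the grid of mesh $1/n$ are a fixed permutation of those of $X$. Hence each of $Y^+$ and $Y^-$ has the law of $(X_s,s\in Q)$. By right-continuity this extends to every $t$, on taking rationals that decrease to $t$.

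The assertion proved for $t=0$ involves only $(X_s,s\in Q)$. Indeed, the variation is given by Lemma \ref{lem:variation}, and by right-continuity the upper and lower limits in \eqref{eq:main}, at any $t$ and on either side, can be taken along rational $h$. The assertion therefore holds for $Y^+$ and $Y^-$. For these, the variation so computed is $V[t,t+1]$ or $V[t-1,t]$, and both equal $V[0,1]$ by additivity and periodicity. Finally, $Y^+_h/h$ and $Y^-_h/h$ are the right and left difference quotients of $X$ at $t$.
\end{proof}

\section{Further applications}\label{sec:applications}

We apply Theorem \ref{thm:main} at time zero and at the jump times. Rogozin's theorem is used at jump times in this way in \cite{PUB12}, and the device of removing one jump is taken from \cite[Section 4]{AUB}.

\begin{proof}[Proof of Corollary \ref{cor:applications}]
The first assertion follows from \eqref{eq:main} at $t=0$. For the second, recall from \eqref{eq:extremal} that $X$ jumps only at the times $U_i$. Fix $i$ and let $Z_s=X_s-\beta_i[\one_{U_i\leq s}-s]$. This is an extremal EI process of infinite variation, which is independent of $U_i$ and continuous at $U_i$. By Theorem \ref{thm:main} and Fubini's theorem, $Z$ almost surely satisfies \eqref{eq:main} at $t=U_i$, on both sides. Hence
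\[
Z_{U_i+h}-Z_{U_i}-\beta_ih=
\begin{cases}
X_{U_i+h}-X_{U_i},&h>0,\\
X_{U_i+h}-X_{U_i-},&h<0,
\end{cases}
\]
is negative for some $h>0$ and for some $h<0$. So both $X_{U_i}$ and $X_{U_i-}$ exceed $\inf_{s\leq1}X_s$, and $\rho\neq U_i$.
\end{proof}

\begin{thebibliography}{GCM22}

\bibitem[AUB20]{AUB}
O.~Angtuncio Hern\'andez and G.~Uribe Bravo, \emph{Dini derivatives and regularity for exchangeable increment processes}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 24--45. We refer to the preprint version, \emph{Dini derivatives for exchangeable increment processes and applications}, arXiv:1903.04745.

\bibitem[Ber01]{Ber01}
J.~Bertoin, \emph{Eternal additive coalescents and certain bridges with exchangeable increments}, Ann. Probab. \textbf{29} (2001), 344--360.

\bibitem[CUB15]{CUB15}
L.~Chaumont and G.~Uribe Bravo, \emph{Shifting processes with cyclically exchangeable increments at random}, XI Symposium on Probability and Stochastic Processes, Birkh\"auser, 2015; arXiv:1405.1335.

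\bibitem[Fel71]{Fel71}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem[GCM22]{GCM22}
J.~Gonz\'alez C\'azares and A.~Mijatovi\'c, \emph{Convex minorants and the fluctuation theory of L\'evy processes}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{19} (2022); arXiv:2105.15060.

\bibitem[Kal73]{Kal73}
O.~Kallenberg, \emph{Canonical representations and convergence criteria for processes with interchangeable increments}, Z. Wahrsch. Verw. Gebiete \textbf{27} (1973), 23--36.

\bibitem[Kal05]{Kal05}
O.~Kallenberg, \emph{Probabilistic symmetries and invariance principles}, Springer, 2005.

\bibitem[Mil77]{Mil77}
P.~W. Millar, \emph{Zero-one laws and the minimum of a Markov process}, Trans. Amer. Math. Soc. \textbf{226} (1977), 365--391.

\bibitem[PUB12]{PUB12}
J.~Pitman and G.~Uribe Bravo, \emph{The convex minorant of a L\'evy process}, Ann. Probab. \textbf{40} (2012), 1636--1674.

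\bibitem[Rog68]{Rog68}
B.~A. Rogozin, \emph{On the local behavior of processes with independent increments}, Theory Probab. Appl. \textbf{13} (1968), 482--486.

\bibitem[Sat99]{Sat99}
K.~Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.

\bibitem[Tak67]{Tak67}
L.~Tak\'acs, \emph{Combinatorial methods in the theory of stochastic processes}, Wiley, 1967.

\bibitem[Vig02a]{Vig02a}
V.~Vigon, \emph{Simplifiez vos L\'evy en titillant la factorisation de Wiener--Hopf}, Ph.D. thesis, INSA de Rouen, 2002; HAL tel-00567466.

\bibitem[Vig02b]{Vig02b}
V.~Vigon, \emph{Votre L\'evy rampe-t-il?}, J. London Math. Soc. (2) \textbf{65} (2002), 243--256.

\end{thebibliography}

\end{document}
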